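\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\tilde A}
\newcommand{\hH}{\hat{\mathcal H}}

\title{Axial algebras of Monster type with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Franchi, Mainardis and Shpectorov, $2$-generated primitive axial algebras of Monster type $(\al,\bt)\neq(2,\frac12)$ have dimension at most $8$. We settle the corresponding problem for any number of generators, when $\al\ne\frac12$ and the characteristic is not $2$ or $3$: no other case admits a bound. Indeed, every commutative algebra of at most countable dimension embeds in a simple $3$-generated primitive axial algebra of Monster type $(\al,\bt)$ with no Frobenius form. This disproves the Frobenius form conjecture. For $\al=\frac12$ four generators suffice. For type $(2,\frac12)$ in characteristic $5$ two suffice, so the published classification of the $2$-generated algebras is incomplete in that case. For type $(\frac14,\frac1{32})$ we also construct infinite-dimensional $3$-generated algebras with a positive definite Frobenius form.
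\end{abstract}

\keywords{axial algebras, Monster type, Frobenius form, Highwater algebra}
\maketitle

\section{Introduction}

Axial algebras were defined by Hall, Rehren and Shpectorov~\cite{HRS}, following Ivanov's axioms for Majorana algebras~\cite{Iv}. They are commutative algebras generated by idempotents, the \emph{axes}, whose eigenspaces multiply according to a fusion law. The algebras of Monster type $(\al,\bt)$ include the Matsuo algebras, many Jordan algebras and, for $(\al,\bt)=(\frac14,\frac1{32})$, the Griess algebra. Surveys and open problems can be found in~\cite{MS,GS}.

The basic finiteness result of the theory, which extends work of Rehren~\cite{R}, is due to Franchi, Mainardis and Shpectorov~\cite[Theorem~1.1]{FMS}: \emph{in characteristic other than $2$, a $2$-generated primitive axial algebra of Monster type $(\al,\bt)\ne(2,\frac12)$ has dimension at most $8$.} In the excluded case there is the infinite-dimensional Highwater algebra~\cite{HW,Yabe}, which has a cover $\hH$ in characteristic $5$~\cite{FM}. A classification of the $2$-generated algebras has since been given, in~\cite{Yabe,FM,FMM} for the symmetric ones and in~\cite{FMMT} for the rest.

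Two questions remain. The first is whether the dimension is bounded for more than two generators. For three generators and type $(\frac14,\frac1{32})$, many finite-dimensional algebras have been computed in~\cite{KMS,McI}, but some cases resisted the computation. The second is whether every primitive axial algebra of Monster type has a Frobenius form. This is true for Jordan type~\cite{HSS}, and for two generators and type $(\frac14,\frac1{32})$ in characteristic zero~\cite{FMS}. It was conjectured in general by the authors of~\cite{FMS} (see~\cite{Rowen}). Both questions have a negative answer.

\begin{theorem}\label{main}
Let $\F$ be a field of characteristic other than $2$ and let $\al,\bt$ be distinct elements of $\F\setminus\{0,1\}$. Assume one of the following:
\begin{enumerate}
\item $k=3$, $\al\ne\frac12$ and $\F$ has characteristic other than $3$;
\item $k=4$ and $\al=\frac12$;
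\item $k=2$, $(\al,\bt)=(2,\frac12)$ and $\F$ has characteristic $5$.
\end{enumerate}
Then every non-zero commutative $\F$-algebra $B$ of finite or countable dimension is a subalgebra of a simple $k$-generated primitive axial algebra of Monster type $(\al,\bt)$ which has no Frobenius form and has dimension at most $2\dim B+23$.
\end{theorem}

Here $B$ need not be associative. Together with the bound of~\cite{FMS} and the Highwater algebra, Theorem~\ref{main}(1) gives the following form of the dimension theorem for any number of generators.

\begin{cor}\label{dichotomy}
Let $\F$ have characteristic other than $2$ and $3$, let $\al\ne\frac12$ and let $k\geq2$. The $k$-generated primitive axial algebras of Monster type $(\al,\bt)$ over $\F$ have bounded dimension if and only if $k=2$ and $(\al,\bt)\ne(2,\frac12)$. In all other cases some of them are infinite-dimensional.
\end{cor}

Theorem~\ref{main}(3) concerns the case excluded in~\cite{FMS}. The algebras it provides are symmetric and are not quotients of $\hH$. They contradict~\cite[Theorem~1]{FM}, and hence the classification as stated in~\cite[Theorem~1.1]{FMM}. In Remark~\ref{gap} we locate the omission in the proof. The bound of~\cite{FMS} is not affected.

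For the fusion law of the Griess algebra we prove two more results. The first shows that a Frobenius form, even a positive definite one, does not restore finiteness. The second shows that primitivity is needed in the bound of~\cite{FMS}.

\begin{theorem}\label{definite}
For every integer $n\geq19$, and for $n=\infty$, there is a simple real $3$-generated primitive axial algebra of Monster type $(\frac14,\frac1{32})$ and dimension $n$ with a positive definite Frobenius form.
\end{theorem}

\begin{theorem}\label{nonprim}
In characteristic zero, every commutative algebra of finite or countable dimension is a subalgebra of an axial algebra of Monster type $(\frac14,\frac1{32})$ generated by two non-primitive axes.
\end{theorem}

The proofs start from one observation. Apart from its $\Z_2$-grading, the fusion law says nothing about products involving $\bt$-eigenvectors. So a vector which is a $\bt$-eigenvector for \emph{every} axis can be multiplied almost at will. In Section~\ref{ext} we show how to adjoin such a vector so that the axes still generate the algebra. This needs a bilinear form which vanishes on the axes and is negated by all Miyamoto involutions. The main work is in Section~\ref{plane}, where we construct a $19$-dimensional algebra with such a form for every $(\al,\bt)$ with $\al\neq\frac12$. Sections~\ref{half} and~\ref{five} treat cases (2) and (3) of Theorem~\ref{main}, and Section~\ref{monster} contains the proofs of Theorems~\ref{definite} and~\ref{nonprim}. No proof relies on a computer calculation.

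Our results do not cover characteristic $3$ when $\al\ne\frac12$, nor three generators when $\al=\frac12$. We also make no claim about Norton's inequality in Theorem~\ref{definite}.

\section{Axes and Miyamoto involutions}\label{prelim}

Let $A$ be a commutative algebra over a field $\F$ of characteristic other than $2$, and let $1,0,\al,\bt$ be distinct. For $a\in A$, write $A^a_\mu$ for the $\mu$-eigenspace of $\ad_a\colon x\mapsto ax$. A non-zero idempotent $a$ is an \emph{axis} if $A=A^a_1\oplus A^a_0\oplus A^a_\al\oplus A^a_\bt$ and $A^a_\mu A^a_\nu\subseteq\sum_{\xi\in\mu\star\nu}A^a_\xi$, where $\star$ is given in Table~\ref{law}.

\begin{table}[ht]
$$
\begin{array}{|c||c|c|c|c|}
\hline
\star&1&0&\al&\bt\\ \hline\hline
1&1&&\al&\bt\\ \hline
0&&0&\al&\bt\\ \hline
\al&\al&\al&1,0&\bt\\ \hline
\bt&\bt&\bt&\bt&1,0,\al\\ \hline
\end{array}
$$
\caption{The fusion law of Monster type $(\al,\bt)$}\label{law}
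\end{table}

The axis $a$ is \emph{primitive} if $A^a_1=\F a$. In that case we write $\lm_a(x)a$ for the component of $x$ in $A^a_1$. We call $A$ a \emph{$k$-generated (primitive) axial algebra of Monster type $(\al,\bt)$} if it is generated by at most $k$ (primitive) axes. A $2$-generated algebra is \emph{symmetric} if an automorphism swaps its generators. A \emph{Frobenius form} is a non-zero bilinear form with $(xy,z)=(x,yz)$ for all $x,y,z$.

Set $A^a_+:=A^a_1\oplus A^a_0\oplus A^a_\al$. The \emph{Miyamoto involution} $\tau_a$ is the identity on $A^a_+$ and negates $A^a_\bt$. The fusion law amounts to two conditions: $\tau_a$ is an automorphism, and the first three rows and columns of Table~\ref{law} hold in $A^a_+$. The involutions of the generators generate the \emph{Miyamoto group}.

\begin{remark}\label{poly}
The projections onto the eigenspaces are polynomials in $\ad_a$. Hence every ideal, and every subalgebra containing $a$, is invariant under $\tau_a$. The image of a (primitive) axis in a quotient is zero or a (primitive) axis. If $a$ is primitive, an ideal containing an element $x$ with $\lm_a(x)\ne0$ contains $a$.
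\end{remark}

\section{Sign extensions}\label{ext}

Let $A$ be a $k$-generated axial algebra of Monster type $(\al,\bt)$, and let $X$ be the union of the orbits of its generators under the Miyamoto group. Consider a quadruple $(\chi,f,g,t)$, where $\chi\colon A\to\F$ and $g\colon A\to A$ are linear maps, $f$ is a \emph{non-zero} symmetric bilinear form on $A$, and $t\in A$. We call it a \emph{sign datum} if the following hold:
\begin{enumerate}
\item[S1] $\chi(a)=\bt$, $f(a,A)=0$ and $g(a)=0$ for all $a\in X$;
\item[S2] for all $x,z\in A$ and all $\tau=\tau_a$ with $a\in X$,
$$\chi(x^\tau)=\chi(x),\quad f(x^\tau,z^\tau)=-f(x,z),\quad g(x^\tau)=-g(x)^\tau,\quad t^\tau=t;$$
\item[S3] no proper ideal of $A$ contains both $t$ and $g(A)$;
\item[S4] no proper subspace of $A$ contains $X$ and is invariant under all $\ad_a$, $a\in X$.
\end{enumerate}

Fix a sign datum and a non-zero commutative algebra $B$ with finite or countable basis $e_1,e_2,\ldots$. Let $Y$ have a basis consisting of $y_0$ and one vector $y_i$ for each $e_i$. On
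$$\tA:=A\oplus B\oplus Y$$
define a commutative product $\circ$ as follows. On $B$ it is the given product, and $A\circ B=0$. For $x,z\in A$ and $i\geq1$,
\begin{gather*}
x\circ z=xz+f(x,z)y_0,\qquad x\circ y_0=\chi(x)y_0+g(x),\qquad x\circ y_i=\chi(x)y_i,\\
y_0\circ y_0=t+e_1,\qquad y_0\circ e_i=y_i,\qquad y_0\circ y_i=e_{i+1},\qquad y_i\circ e_i=y_0,\qquad y_1\circ y_1=e_1.
\end{gather*}
Here $e_{i+1}:=0$ if $i=\dim B$, and the remaining products of basis vectors of $B\oplus Y$ are zero. The last line is a variant of the classical device for embedding a non-associative algebra in one with a single generator.

\begin{lemma}\label{extaxes}
Every $a\in X$ is an axis of $\tA$, primitive if it is primitive in $A$. The generators of $A$ generate $\tA$.
\end{lemma}

\begin{proof}
By S1, the adjoint map of $a$ is unchanged on $A$, zero on $B$, and multiplication by $\bt$ on $Y$. By S2, the map acting as $\tau_a$ on $A$, as $1$ on $B$ and as $-1$ on $Y$ is an automorphism of $\tA$. Its fixed space is $A^a_+\oplus B$. For $x,z\in A^a_+$ we have $f(x,z)=-f(x,z)$, so $x\circ z=xz$. Thus the fixed subalgebra is the direct sum of the algebras $A^a_+$ and $B$, and the fusion law follows.

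The subalgebra generated by the generators of $A$ contains $X$ by Remark~\ref{poly}, and so it contains $A$ by S4. As $f\ne0$, it contains $y_0$. It then contains $e_1,y_1,e_2,y_2,\ldots$ in turn.
\end{proof}

\begin{lemma}\label{extideal}
No proper ideal of $\tA$ contains $y_1$ or a non-zero element of $B$. Moreover, $\tA$ has no Frobenius form.
\end{lemma}

\begin{proof}
An ideal $I$ containing $y_1$ or a non-zero element of $B$ contains $y_0$, since $y_i\circ e_j=\dl_{ij}y_0$ for $i,j\geq1$. Hence it contains all $y_i$ and all $e_i$, and therefore $t$ and $g(A)$. Since $y_0\in I$, the intersection $I\cap A$ is an ideal for the original product of $A$. By S3, $I=\tA$.

Let $(\,,)$ be a bilinear form with $(x\circ y,z)=(x,y\circ z)$, and let $a\in X$. If $a\circ z=\mu z$, then $(a,z)=(a\circ a,z)=\mu(a,z)$. Hence $(a,B\oplus Y)=0$. As $y_1\circ\tA\subseteq B\oplus Y$, for all $z\in\tA$ we get
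$$\bt(y_1,z)=(a\circ y_1,z)=(a,y_1\circ z)=0.$$
So the ideal $\{x\mid(x,\tA)=0\}$ contains $y_1$, and the form is zero.
\end{proof}

\begin{proposition}\label{embed}
If a $k$-generated primitive axial algebra $A$ of Monster type $(\al,\bt)$ has a sign datum, then $B$ embeds in a simple $k$-generated primitive axial algebra of the same type, with no Frobenius form and of dimension at most $\dim A+2\dim B+1$.
\end{proposition}

\begin{proof}
Let $I$ be maximal among the ideals of $\tA$ not containing $y_1$. By Lemma~\ref{extideal}, $\tA/I$ is simple and $I\cap B=0$. A Frobenius form on $\tA/I$ would lift to $\tA$. The rest follows from Lemma~\ref{extaxes} and Remark~\ref{poly}.
\end{proof}

\section{The case $\al\ne\frac12$}\label{plane}

We construct an algebra with nine axes, indexed by the affine plane $\Z_3^2$. The rows and columns of the plane are modelled on Rehren's algebra $3A(\al,\bt)$~\cite{R}, and the other lines on the Matsuo algebra $3C(\bt)$. Products of elements outside the span of the axes are recovered from the fusion law, in the spirit of the resurrection principle of~\cite{IPSS}.

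Until Proposition~\ref{nineteen}, $\al$ and $\bt$ are indeterminates. Let
$$\Lambda:=\Z[\tfrac16,\al,\bt,\al^{-1},(2\al-1)^{-1}],$$
let $K$ be its field of fractions, and set
$$\gm:=\frac\bt2,\qquad\kp:=\frac{\al(3\al-\bt-1)}{4(2\al-1)},\qquad\om:=(1-\al)\kp,\qquad\theta:=\frac23(2\al-1)\kp^2.$$
Note that
\begin{equation}\label{identities}
6\theta=\al\kp(3\al-2\gm-1)\quad\mbox{and}\quad\al(1-\gm-2\kp)=(1-\al)(\tfrac32\al-2\kp).
\end{equation}

\subsection{The adjoint maps}
Let $V$ be the $19$-dimensional $K$-space spanned by
$$a_{ij},\quad r_j,\quad q_j,\quad r_i',\quad q_i'\qquad(i,j\in\Z_3),$$
subject to $\sum_jq_j=\sum_iq_i'=0$. Let $V_\Lambda$ be the $\Lambda$-span of these vectors, a free $\Lambda$-module. Write $V=W\oplus D$, where $W$ is spanned by the $a_{ij}$ and $D$ by the other vectors.

The group $\Gamma:=S_3\wr2$ acts on $V$. One factor $S_3$ permutes the index $i$, the other permutes $j$, and the \emph{transposition} $x\mapsto x'$ swaps $a_{ij}$ with $a_{ji}$, $r_j$ with $r_j'$, and $q_j$ with $q_j'$. Let $\tau_{ij}\in\Gamma$ be the point reflection $(k,l)\mapsto(-i-k,-j-l)$, and put $\tau:=\tau_{00}$. The fixed space $E$ of $\tau$ has the basis
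\begin{gather*}
a:=a_{00},\quad p:=\tfrac12(a_{10}+a_{20}),\quad p',\quad d_1:=\tfrac12(a_{11}+a_{22}),\quad d_2:=\tfrac12(a_{12}+a_{21}),\\
r:=r_0,\quad r',\quad m:=\tfrac12(r_1+r_2),\quad m',\quad q:=q_0,\quad q'.
\end{gather*}
Set
$$v:=r-\kp a,\qquad\dl:=q-q',\qquad E_\al:=\langle v,v',\dl\rangle.$$
Define linear maps $\lm\colon E\to K$ and $[\,\cdot\,]\colon E\to E_\al$ by the first three columns of Table~\ref{data}. Extend $\lm$ by zero on the $(-1)$-eigenspace $V^-$ of $\tau$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
$$
\begin{array}{|c||c|c||c|c|}
\hline
y&\lm(y)&[y]&(y,v)&(y,\dl)\\ \hline\hline
a&1&0&0&0\\
p&\gm+\kp&v&\kp(1-\gm-\kp)&-\kp\om\\
p'&\gm+\kp&v'&-\kp^2&\kp\om\\
d_1,d_2&\gm&0&0&0\\
r&\kp&\al v&\al\kp(1-\gm-\kp)&-\al\kp\om\\
r'&\kp&\al v'&-\al\kp^2&\al\kp\om\\
m&\gm\kp&\gm v+\dl&\gm\kp(1-\gm-\kp)-\kp\om&\frac12\al\kp\om\\
m'&\gm\kp&\gm v'-\dl&\kp\om-\gm\kp^2&-\frac12\al\kp\om\\
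q&-\frac23\kp\om&\frac\al2\dl-\frac{\al\kp}3(v+v')&\frac23\kp^2\om-\al\kp\om&\frac14\al\kp\om(\al+\bt)\\
q'&-\frac23\kp\om&-\frac\al2\dl-\frac{\al\kp}3(v+v')&\frac23\kp^2\om&-\frac14\al\kp\om(\al+\bt)\\ \hline
\end{array}
$$
\caption{The space $E$}\label{data}
\end{table}

Let $L$ act as multiplication by $\bt$ on $V^-$, and by
$$Ly:=\lm(y)a+[y]\qquad(y\in E).$$
On $E_\al$ we have $\lm(y)=0$ and $[y]=\al y$. Hence, with $E_0:=\ker L$,
\begin{equation}\label{decomp}
V=Ka\oplus E_0\oplus E_\al\oplus V^-
\end{equation}
is the decomposition into eigenspaces for $1,0,\al,\bt$. The component of $y\in E$ in $E_\al$ is $[y]/\al$, so the projections preserve $V_\Lambda$. Let $\sg$ be the involution $y\mapsto y-\frac2\al[y]$ of $E$.

The map $L$ commutes with the stabiliser of $a$ in $\Gamma$. Conjugating it by $\Gamma$ therefore gives well-defined maps $L_{ij}$, with $L_{00}=L$. Explicitly, for $(k,l)\ne(i,j)$,
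$$L_{ij}a_{kl}=\gm(a_{ij}+a_{kl}-a_{-i-k,-j-l})+\begin{cases}r_j&\mbox{if }l=j,\\r_i'&\mbox{if }k=i,\\0&\mbox{otherwise,}\end{cases}$$
and, for $\{j,k,l\}=\Z_3$,
\begin{equation}\label{Lij}
\begin{aligned}
L_{ij}r_j&=\al r_j+\om a_{ij},\\
L_{ij}r_k&=\gm(r_j+r_k-r_l)+q_j-q_i',\\
L_{ij}q_j&=\tfrac\al2(q_j-q_i')-\tfrac{\al\kp}3(r_j+r_i')+\theta a_{ij},\\
L_{ij}q_k&=-\tfrac12L_{ij}q_j+\gm(q_k-q_l).
\end{aligned}
\end{equation}
The remaining values follow by transposition. Define $L_x$ for $x\in W$ by linearity, with $L_{a_{ij}}:=L_{ij}$. Then $L_xz=L_zx$ for $x,z\in W$.

\subsection{The bilinear form}
Let $(\,,)$ be the $\Gamma$-invariant symmetric bilinear form on $V$ determined by $(a,x)=\lm(x)$ and
\begin{gather*}
(r,r)=\al\kp(1-\gm)+\kp\om,\qquad(r_0,r_1)=\gm\kp(1-\gm)-\kp\om,\qquad(r,r')=\kp\om,\\
(r,q)=-\al\kp\om,\qquad(q,q)=\tfrac14\al\kp\om(\al+\bt),\qquad(r,q')=(q,q')=0.
\end{gather*}
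Invariance gives $(x_0,q_1)=-\frac12(x_0,q_0)$ for $x\in\{r,q\}$.

\begin{lemma}\label{selfadj}
The decomposition~\eqref{decomp} is orthogonal. In particular $\sg$ and all $L_x$, $x\in W$, are self-adjoint.
\end{lemma}

\begin{proof}
Clearly $V^-\perp E$ and $a\perp E_0+E_\al$. It remains to show that $\al(y,z)=([y],z)$ for $y\in E$ and $z\in E_\al$. By transposition we may take $z\in\{v,\dl\}$. The values $(y,z)$ are in the last two columns of Table~\ref{data}, and the equality is checked row by row. For $y\in\{q,q'\}$ and $z=v$ it is the second identity in~\eqref{identities}.
\end{proof}

Let $\Pi$ be the average over the translations of the index $i$, and $\Pi'$ the average over those of $j$. These commuting orthogonal projections preserve $E$ and $V_\Lambda$. Let $V_0,V_1,V_2,V_3$ be the images of
$$\Pi\Pi',\qquad\Pi(1-\Pi'),\qquad(1-\Pi)\Pi',\qquad(1-\Pi)(1-\Pi'),$$
respectively. Set
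$$w_j:=\sum_ia_{ij},\qquad w:=\sum_jw_j,\qquad N:=\sum_jr_j,\qquad n:=r-\tfrac13N.$$
Then $V_0=\langle w,N,N'\rangle$ and $V_3\subseteq W$. The space $V_1$ is spanned by the differences $x_j-x_k$ with $x\in\{w,r,q\}$, and $V_2$ is its transpose.

\begin{lemma}\label{positive}
At $(\al,\bt)=(\frac14,\frac1{32})$ the form is positive definite. In particular it is non-degenerate over $K$.
\end{lemma}

\begin{proof}
At this point $\gm=2^{-6}$, $\kp=9\cdot2^{-8}$ and $\om=27\cdot2^{-10}$. On $V_3$ the form is $1-\gm-2\kp>0$ times the form for which the $a_{ij}$ are orthonormal.

The space $V_1$ is a sum of three copies of the $2$-dimensional representation of $S_3$. So it suffices to consider the Gram matrix of $w_0-w_1$, $r_0-r_1$, $q_0-q_1$, which is
$$2\begin{pmatrix}3(1-\gm+\kp)&3\kp(1-\gm)&-3\kp\om\\3\kp(1-\gm)&\kp(\al-\gm)(1-\gm)+2\kp\om&-\frac32\al\kp\om\\-3\kp\om&-\frac32\al\kp\om&\frac38\al\kp\om(\al+\bt)\end{pmatrix}.$$
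On $V_0$ we have
\begin{gather*}
(w,w)=9(1+8\gm+4\kp),\qquad(w,N)=9\kp(1+\bt),\\
(N,N)=3\kp(1-\gm)(\al+\bt)-3\kp\om,\qquad(N,N')=9\kp\om.
\end{gather*}
Rescale the first three vectors by $2^4,2^{10}/3,2^{14}/9$, and $w,N,N'$ by $2^3,2^{10},2^{10}$. The two Gram matrices become
$$54\begin{pmatrix}29&21&-3\\21&43&-8\\-3&-8&3\end{pmatrix}\quad\mbox{and}\quad243\begin{pmatrix}3&11&11\\11&114&36\\11&36&114\end{pmatrix}.$$
Without the scalar factors, the leading minors are $29,806,1183$ and $3,221,16224$.
\end{proof}

\subsection{The product}
The component of $p$ in $E_\al$ is $v/\al$. So the fusion law forces $r=v+\kp a$ to act on $E$ as the self-adjoint operator
$$M:=\tfrac\al2(L_p-\sg L_p\sg)+\kp L,\qquad\mbox{that is,}\qquad My=[L_py]+\sg L_p[y]+\kp Ly.$$
Let $M'$ be its conjugate under the transposition. The next lemma says that these operators are consistent with what is already defined.

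\begin{lemma}\label{key}
The following hold on $E$:
\begin{enumerate}
\item $L_{d_1}$ and $L_{d_2}$ commute with $\sg$;
\item $Mx=L_xr$ for $x\in W\cap E$, and $Mr'=M'r$;
\item $(My,z)=0$ whenever $\Pi y=y$ and $\Pi z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
From~\eqref{Lij} we get, for $d\in\{d_1,d_2\}$,
$$L_dv=\gm v-\tfrac12\dl,\qquad L_dv'=\gm v'+\tfrac12\dl,\qquad L_d\dl=(\tfrac\al4+\tfrac{3\gm}2)\dl.$$
So the self-adjoint map $L_d$ preserves $E_\al$ and its orthogonal complement in $E$, which gives (1).

Averaging the formulas for $L_{10}$ and $L_{20}$ gives
\begin{align*}
L_pa&=\gm a+r,\\
L_pp&=(\tfrac12+\gm)p-\tfrac\gm2a+\tfrac12r,\\
L_pp'&=\gm(p+p')-\tfrac\gm2(d_1+d_2),\\
L_pd_1&=\gm(p+d_1)-\tfrac\gm2(p'+d_2)+\tfrac12m',\\
L_pr&=\al r+\om p,\\
L_pr'&=\gm r'-q-\tfrac12q',\\
L_pm'&=(\tfrac\al2+\gm)m'+\tfrac\om2p-\tfrac\gm2r'-\tfrac12q-\tfrac14q',\\
L_pq&=\tfrac\al2q+\tfrac\al4q'-\tfrac{\al\kp}3(r+m')+\theta p,\\
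L_pq'&=\tfrac\al4q+(\tfrac\al8+\tfrac{3\gm}2)q'+\tfrac{\al\kp}6(r+m')-\tfrac\theta2p.
\end{align*}
The formula for $L_pd_2$ is obtained by swapping $d_1$ and $d_2$. By Table~\ref{data} and~\eqref{identities},
\begin{align*}
\sg L_pv&=(\al-\kp)r+\om p-\gm\kp a-\tfrac12(1+\al+\bt)v,\\
\sg L_pv'&=-\gm v'-\kp r'-\tfrac12q-q',\\
\sg L_p\dl&=(\tfrac\al8-\tfrac{3\gm}2-\kp)q+(\tfrac\al4+\kp)q'-\tfrac{\al\kp}2(r+m')+\tfrac{3\theta}2p+\tfrac{\kp(2-\al)}4v+\tfrac{\al\kp}4v',\\
[L_pm']&=(\tfrac\om2+\tfrac{\al\kp}4)v+(\gm^2+\tfrac{\al\kp}4)v'-(\tfrac{5\al}8+\gm)\dl,\\
[L_pq']&=\al\kp(\tfrac1{12}-\tfrac{5\al}{24}-\tfrac\gm3)v-\al\kp(\tfrac\al8+\tfrac\gm3)v'+\al(\tfrac\al{16}-\tfrac{3\gm}4-\tfrac\kp6)\dl.
\end{align*}
Substituting in the definition of $M$, we obtain
\begin{gather*}
Ma=\al r+\om a,\qquad Mp=\al r+\om p,\\
Mp'=\gm r-\tfrac12q-q',\qquad Md_1=Md_2=\gm r-\tfrac12\dl,
\end{gather*}
and
\begin{align*}
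Mr'&=-\tfrac{3\al}4(q+q')+\tfrac{\al\kp}2(r+r')-\tfrac{3\theta}2a,\\
Mm'&=-\tfrac{3\al}4q+\tfrac{3\al}8q'+\tfrac{\al\kp}2(r+m')-\tfrac{3\theta}2p,\\
Mq'&=\al(\tfrac\kp2-\tfrac{3\al}{16}+\tfrac{3\gm}4)q'-\tfrac{\al^2\kp}4(r'-m')+\tfrac{\al\kp^2(4\al-1)}6(a-p).
\end{align*}
The values on $a,p,p',d_1,d_2$ agree with~\eqref{Lij}, and $Mr'$ is fixed by the transposition. This proves (2). The same formulas show that $M$ preserves
$$E\cap\ker\Pi=\langle a-p,\ p'-d_1,\ d_1-d_2,\ r'-m',\ q'\rangle.$$
Since $M$ is self-adjoint, (3) follows.
\end{proof}

Set $D_0:=\langle N,N'\rangle$, $D_1:=\langle n,q\rangle$ and $D_2:=\langle n',q'\rangle$. Then $D_k\subseteq V_k$ and $D\cap E=D_0\oplus D_1\oplus D_2$.

\begin{lemma}\label{trilinear}
For all $\mu_1,\mu_2\in K$ there is a $\Gamma$-invariant symmetric trilinear form $T$ on $V$ such that
\begin{enumerate}
\item $T(x,y,z)=(L_xy,z)$ for $x\in W$ and $y,z\in V$;
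\item $T(r,y,z)=(My,z)$ for $y,z\in E$;
\item $T(n,q,q)=\mu_1$ and $T(q,q,q)=\mu_2$, and the values of $T$ on the triples from $\{n,q,n',q'\}$ other than these and their transposes do not depend on $\mu_1,\mu_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define $T$ on $D\cap E$, using the basis $r,r',n,q,n',q'$. Put
$$T(r,y,z):=(My,z),\qquad T(r',y,z):=(M'y,z).$$
These are compatible because $Mr'=M'r$. Let $T$ vanish on the triples from $\{n,q,n',q'\}$ that meet both $D_1$ and $D_2$. Put
$$T(n,n,z):=(M(n-\tfrac13N),z)\qquad(z\in D_1).$$
Define $T(n,q,q)$ and $T(q,q,q)$ by (3), and the remaining values by transposition.

We have $T(N,y,z)=3(My,z)-3T(n,y,z)$. By Lemma~\ref{key}(3), this vanishes for $y\in D_1$, $z\in D_2$. Together with its transpose, this gives $T(D_0,D_1,D_2)=0$. The same formula then gives $T(N,D_0,D_2)=0$, and so $T(N',D_0,D_1)=0$. For $z\in D_1$,
$$T(N,N,z)=3(MN,z)-9(Mn,z)+9T(n,n,z)=0,$$
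and likewise $T(N',N',D_2)=0$. Thus $T$ is non-zero only on the blocks $D_0^3$, $D_0\times D_k^2$ and $D_k^3$, for $k=1,2$, up to order.

Now $D\cap V_k$, for $k=1,2$, is a sum of two copies of the $S_3$-module $\{\xi\in K^3\mid\sum\xi_j=0\}$. In each copy, $D_k$ meets the line spanned by $(2,-1,-1)$. The invariant symmetric forms $\sum\xi_j\eta_j$ and $\sum\xi_j\eta_j\zeta_j$ are non-zero on this line. Hence $T$ extends to an $(S_3\times S_3)$-invariant symmetric trilinear form on $D$. By averaging we may take it to be $\Gamma$-invariant.

Extend $T$ to $V=W\oplus D$ by (1). The result is well defined and symmetric, since the $L_x$ are self-adjoint and $L_xz=L_zx$ on $W$. Finally, (2) holds for $y,z\in D\cap E$ by definition, and for $y\in W\cap E$ by Lemma~\ref{key}(2).
\end{proof}

Define a commutative product on $V$ by $(xy,z):=T(x,y,z)$. Then $\Gamma$ acts by automorphisms, and $\ad_x=L_x$ for $x\in W$. Moreover $E$ is a subalgebra, on which $\ad_r=M$.

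\begin{lemma}\label{fusion}
There is a choice of $\mu_1,\mu_2$ for which the $a_{ij}$ are primitive axes.
\end{lemma}

\begin{proof}
It suffices to consider $a$. We have $(E_0E_0,a)=(E_0,aE_0)=0$, and $\tau$ is an automorphism. So we only need $\sg$ to be an automorphism of $E$. Equivalently, the form
$$T^-(x,y,z):=T(x,y,z)-T(\sg x,\sg y,\sg z)$$
must vanish on $E$.

The vectors $a$, $d_1$, $d_2$ and $p-v/\al$ are fixed by $\sg$, and their adjoint maps commute with $\sg$ on $E$. For $d_1,d_2$ this is Lemma~\ref{key}(1), and the adjoint map of $p-v/\al$ is $\frac12(L_p+\sg L_p\sg)$. The vector $v$ is negated by $\sg$, and $\ad_v=M-\kp L$ anticommutes with $\sg$. Therefore $T^-$ vanishes as soon as one argument lies in
$$U:=\langle a,p,p',d_1,d_2,r,r'\rangle.$$

Let $z_1,z_2,z_3$ be the components in $E_0$ of $n+n'$, $q+q'$ and $n-n'$. Since $[n]\equiv-\frac23\dl$ modulo $\langle v\rangle$, we have, modulo $U$,
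\begin{equation}\label{zs}
z_1\equiv n+n',\qquad z_2\equiv q+q',\qquad z_3\equiv n-n'+\tfrac4{3\al}\dl.
\end{equation}
So $\dl,z_1,z_2,z_3$ give a basis of $E/U$. On a triple of these vectors, $T^-$ is $2T$ if $\dl$ occurs an odd number of times, and is zero otherwise. The transposition preserves $T$, fixes $z_1,z_2$ and negates $\dl,z_3$. Hence $T^-=0$ if and only if
$$T(\dl,z_3,z_1)=T(\dl,z_3,z_2)=0.$$
The values of $T$ on $U\times E\times E$ do not depend on $\mu_1,\mu_2$. By~\eqref{zs} and Lemma~\ref{trilinear}(3), the two equations therefore have the form
$$\tfrac8{3\al}\mu_1=c_1,\qquad2\mu_1+\tfrac8{3\al}\mu_2=c_2,$$
with $c_1,c_2\in K$ independent of $\mu_1,\mu_2$. They have a solution.
\end{proof}

\subsection{Specialisation}
Fix $\mu_1,\mu_2$ as in Lemma~\ref{fusion}. The product was defined by inverting the Gram matrix, but this introduces no new denominators.

\begin{lemma}\label{integral}
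$V_\Lambda$ is closed under the product.
\end{lemma}

\begin{proof}
Call a vector \emph{integral} if it lies in $V_\Lambda$. The components of an integral vector in~\eqref{decomp}, and in $V_0\oplus V_1\oplus V_2\oplus V_3$, are integral. By $\Gamma$-invariance,
$$V_0V_k\subseteq V_k,\qquad V_1V_1\subseteq V_0+V_1,\qquad V_1V_2\subseteq V_3.$$
The $L_{ij}$ and $M$ have entries in $\Lambda$. So the $a_{ij}$ preserve $V_\Lambda$, and products of integral vectors of $U$ and of $E$ are integral. Every statement below also holds for its transpose.

First consider the integral vector $ry=ny+\frac13Ny$, for $y\in\{N,N',n,n',q,q'\}$. If $y$ lies in $D_0$ or $D_2$, the two summands lie in different $V_k$, so both are integral. In particular $Nn$ is integral, and taking $y=n$ shows that $n^2$ is too. Taking $y=q$ shows that the $V_0$-component of $nq$ is integral. Among the products of $N,N',n,n',q,q'$, only $nq$, $Nq$, $q^2$, $qq'$ and their transposes remain.

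Let $y:=n-n'$, so that $[y]\in-\frac43\dl+\Lambda v+\Lambda v'$. For $z\in E_0$, the fusion law gives $z[y]=[zy]$. By~\eqref{zs}, $z_1y$ is integral. Hence so are $z_1\dl$, $(n+n')(q-q')$ and $nq-n'q'$. The $V_1$-component of the last vector is that of $nq$. So $nq$ is integral, and therefore so is $Nq$.

Now $z_2y$ is integral, and the same argument shows that $z_2\dl$ and $q^2-q'^2$ are integral. Also $y\dl$ is integral. By the fusion law its component in $Ka+E_0$ is $[y]\dl/\al$, so $\dl^2$ is integral. The $V_3$-component of $\dl^2=q^2+q'^2-2qq'$ is $-2qq'$. Thus $qq'$, $q^2$ and $q'^2$ are integral.

Finally, put $n_j:=r_j-\frac13N$. Applying translations, we see that only the products $x_jy_k$ with $x,y\in\{n,q\}$ and $j\ne k$ remain, together with their transposes. Since $\sum x_j=\sum y_j=0$,
$$x_1y_2+x_2y_1=x_0y_0-x_1y_1-x_2y_2$$
is integral. The vector $x_1y_2-x_2y_1$ is fixed by all translations and negated by $\tau$. As $\tau$ is trivial on $V_0$, this vector is zero. Hence $x_1y_2$ and all its images under $\Gamma$ are integral.
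\end{proof}

\begin{proposition}\label{nineteen}
Let $\F$ have characteristic other than $2$ and $3$, and let $\al,\bt\in\F\setminus\{0,1\}$ be distinct, with $\al\ne\frac12$. Then $A:=V_\Lambda\otimes_\Lambda\F$ is a $19$-dimensional primitive axial algebra of Monster type $(\al,\bt)$, generated by $a_{00},a_{10},a_{01}$. It has a sign datum.
\end{proposition}

\begin{proof}
The decomposition~\eqref{decomp} and the fusion law hold over $\Lambda$, and hence over $\F$. So the $a_{ij}$ are primitive axes, with Miyamoto involutions $\tau_{ij}$. The group $\langle\tau_{00},\tau_{10},\tau_{01}\rangle$ is transitive on $X:=\{a_{ij}\}$.

A subspace containing $X$ and invariant under all $L_{ij}$ contains the $r_j$ and $r_i'$. By~\eqref{Lij} it contains all $q_j-q_i'$, and hence $3q_j$ and $3q_i'$. This proves S4 and, with Remark~\ref{poly}, that the three axes generate $A$.

Define $\eps\colon\Z_3\to\F$ by $\eps(0)=0$ and $\eps(\pm1)=\pm1$. Set $t:=0$ and
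\begin{gather*}
\chi(a_{ij}):=\bt,\qquad f(r_j,q_k)=f(q_k,r_j):=\eps(k-j),\\
g(r_j):=w_{j+1}-w_{j-1},\qquad g(q_j):=r_{j+1}-r_{j-1}.
\end{gather*}
Let all other values on the spanning vectors be zero. These definitions respect $\sum q_j=0$, and S1 is clear. Every $\tau_{ij}$ acts on the second index as a reflection of $\Z_3$, which gives S2.

Finally,
$$\lm(g(r_2))=1-\gm+\kp\quad\mbox{and}\quad\lm(g(q_2))=\kp(1-\gm).$$
If both were zero, then $\kp=0$ and $\bt=2$, so that $3\al=3$, which is excluded. By Remark~\ref{poly}, an ideal containing $g(A)$ contains $a$ and therefore all of $X$. This is S3.
\end{proof}

\noindent{\em Proof of Theorem~\ref{main}(1) and Corollary~\ref{dichotomy}.}
The first follows from Propositions~\ref{nineteen} and~\ref{embed}. Taking $B$ infinite-dimensional proves the corollary for $k\geq3$. For $k=2$ it follows from~\cite[Theorem~1.1]{FMS} and~\cite{HW}.\hfill$\square$

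\section{The case $\al=\frac12$}\label{half}

Let $\al=\frac12$, so that $2\bt$ and $1-2\bt$ are non-zero. For $k\in\{1,3\}$, take a space with an orthogonal basis $u_0,u_k,u_2$ of norms $2\bt,1-2\bt,2\bt$. Let $J_k$ be the Jordan algebra of its self-adjoint operators, with the product $\frac12(xy+yx)$. It has a basis consisting of the projections $z_0,z_k,z_2$ onto the three coordinate lines and the operators
$$h_{il}\colon x\mapsto(x,u_i)u_l+(x,u_l)u_i.$$
We denote $h_{02}\in J_k$ by $h^{(k)}$.

Let $A$ be the $10$-dimensional space $J_1+J_3$ in which the two copies of $z_0$ are identified, and likewise those of $z_2$. Keep the products of $J_1$ and $J_3$. Let the other four basis vectors of $J_1$ annihilate the other four basis vectors of $J_3$. For $i\in\{0,2\}$ and $k\in\{1,3\}$, set
$$a^\pm_{ik}:=2\bt z_i+(1-2\bt)z_k\pm h_{ik}.$$
In $J_k$, this is the projection onto the unit vector $u_i\pm u_k$.

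\begin{proposition}\label{ten}
$A$ is a primitive axial algebra of Monster type $(\frac12,\bt)$, generated by the four axes $a_{ik}^+$. It has a sign datum.
\end{proposition}

\begin{proof}
By symmetry, consider $a:=a^\pm_{01}$. By the Peirce decomposition, $a$ is primitive in $J_1$ and satisfies the fusion law on $\{1,0,\frac12\}$ there. It annihilates $z_3$ and $h_{23}$, and acts as $\bt$ on $h_{03}$ and $h^{(3)}$. The map negating the last two basis vectors and fixing the others is an automorphism: it is trivial on $J_1$, and on $J_3$ it is induced by $u_0\mapsto-u_0$.

Its fixed subalgebra is $J_1\oplus\langle z_3,h_{23}\rangle$. The subalgebra $\langle z_2,z_3,h_{23}\rangle$ lies in $A^a_0$. An element $x\in J_1$ annihilates $z_3$, and multiplies $h_{23}$ by half the coefficient of $z_2$ in $x$. This coefficient is zero on the $\frac12$-eigenspace of $a$ in $J_1$. So $a$ is a primitive axis.

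The involutions of $a^\pm_{01},a^\pm_{21},a^\pm_{03},a^\pm_{23}$ negate, respectively,
$$\{h_{03},h^{(3)}\},\qquad\{h_{23},h^{(3)}\},\qquad\{h_{01},h^{(1)}\},\qquad\{h_{21},h^{(1)}\},$$
and fix the other basis vectors. So $X$ consists of the eight axes $a^\pm_{ik}$. Its span contains the $h_{ik}$ and the vectors $c_{ik}:=2\bt z_i+(1-2\bt)z_k$. We have
$$c_{i1}c_{i3}=4\bt^2z_i\quad\mbox{and}\quad h_{0k}h_{2k}=\tfrac12(1-2\bt)h^{(k)}.$$
This proves S4 and that the four axes generate $A$.

Set $\chi(z_0)=\chi(z_2):=\frac12$ and $f(h^{(1)},h^{(3)})=f(h^{(3)},h^{(1)}):=1$, with all other values on the basis zero. Set $g:=0$ and $t:=z_0+z_2$. Then S1 and S2 hold, since each Miyamoto involution negates exactly one of $h^{(1)},h^{(3)}$. As $\lm_a(t)=2\bt\ne0$ for all $a\in X$, S3 holds too.
\end{proof}

\noindent{\em Proof of Theorem~\ref{main}(2).}
Apply Propositions~\ref{ten} and~\ref{embed}.\hfill$\square$

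\section{The case $(\al,\bt)=(2,\frac12)$ in characteristic $5$}\label{five}

Let $\F$ have characteristic $5$. We recall the algebra $\hH$ of Franchi and Mainardis~\cite{FM}, in the presentation of~\cite[Definition~3.1]{FMM}. It is spanned by vectors $a_i$ and $s_{r,j}$, with $i,j\in\Z$ and $r\in\Z_3$. The only linear relations are $s_{r,-j}=s_{r,j}$, $s_{r,0}=0$, and $s_{r,j}=s_{0,j}$ for $3\nmid j$. With $\eps$ as in Proposition~\ref{nineteen}, the product is
\begin{align*}
a_ia_j&=\tfrac12(a_i+a_j)+s_{i,i-j},\\
a_is_{r,j}&=-\tfrac34a_i+\tfrac38(a_{i-j}+a_{i+j})+\tfrac32s_{r,j}+\eps(i-r)(s_{r-1,j}-s_{r+1,j}),\\
s_{r,j}s_{l,k}&=\begin{cases}\frac34(S_j+S_k)-\frac38(S_{j-k}+S_{j+k})&\mbox{if }j,k\in3\Z,\\[2pt]
\frac34(s_{r,j}+s_{l,k})-\frac18\sum_{x\in\Z_3}(s_{x,j-k}+s_{x,j+k})&\mbox{otherwise,}\end{cases}
\end{align*}
where $S_h:=s_{r,h}+s_{l,h}-s_{-r-l,h}$.

We use the following facts from~\cite[Section~2]{FM} and~\cite[Sections~3 and~4]{FMM}. The algebra $\hH$ is a primitive axial algebra of Monster type $(2,\frac12)$, generated by $a_0$ and $a_1$. For $c\in\Z$, the map $a_i\mapsto a_{c-i}$, $s_{r,j}\mapsto s_{c-r,j}$ is an automorphism, and for $c=2i$ it is $\tau_{a_i}$. The linear map $\lm$ with $\lm(a_i)=1$ and $\lm(s_{r,j})=0$ is an algebra homomorphism. In particular $\lm=\lm_{a_i}$ for all $i$.

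The product formulas are compatible with reading $i,j,k$ modulo $12$. Doing so gives a quotient $A$ of dimension $22$, with basis
$$a_i\ \ (i\in\Z_{12}),\qquad s_{0,j}\ \ (j=1,2,4,5),\qquad s_{r,3},\ s_{r,6}\ \ (r\in\Z_3).$$

\medskip
\noindent{\em Proof of Theorem~\ref{main}(3).}
Here $X=\{a_i\mid i\in\Z_{12}\}$. Set
$$\chi:=\tfrac12\lm,\qquad f(s_{r,3},s_{l,6})=f(s_{l,6},s_{r,3}):=\eps(l-r),\qquad g:=0,\qquad t:=\sum_{i\in\Z_{12}}a_i,$$
and let $f$ be zero on all other pairs of basis vectors. Condition S1 is clear, and S2 holds because $\eps$ is odd. Condition S3 holds because $\lm(t)=12\ne0$, and S4 follows from the formula for $a_ia_j$. Now apply Proposition~\ref{embed}.\hfill$\square$

\begin{remark}\label{gap}
\upshape
The automorphism with $c=1$ also negates $f$ and preserves $\chi$ and $t$. So it extends to $\tA$, acting as $1$ on $B$ and as $-1$ on $Y$. By Remark~\ref{poly}, every proper ideal of $\tA$ lies in $\ker\lm_{a_0}$. Hence $\tA$ has a unique maximal ideal, and its simple quotient is symmetric, with $\lm_{a_0}(a_1)=\lm_{a_0}(a_2)=1$. According to~\cite[Theorem~1]{FM}, such an algebra is a quotient of $\hH$. This is impossible here, since every non-zero quotient of $\hH$ has the Frobenius form $\lm(x)\lm(y)$.

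The omission is in the last step of the proof of that theorem (we refer to the arXiv version). There the formula for $s_{1,3h}(s_{0,3k}+s_{2,3k})$ is subtracted from the one for $s_{0,3h}(s_{1,3k}+s_{2,3k})$, and the term
$$s_{0,3h}s_{1,3k}-s_{1,3h}s_{0,3k}$$
is left out of the difference. This term is zero in $\hH$, but for $(h,k)=(1,2)$ it equals $2y_0$ in $\tA$. The construction of $\hH$ and the description of its ideals in~\cite{FMM} do not depend on that step.
\end{remark}

\section{The case $(\al,\bt)=(\frac14,\frac1{32})$}\label{monster}

\noindent{\em Proof of Theorem~\ref{definite}.}
Let $A$, $\chi$ and $f$ be as in Proposition~\ref{nineteen}, with $\F=\R$. By Lemma~\ref{positive}, $(\,,)$ is a positive definite Frobenius form on $A$. Let $\psi$ be the linear form which is $1$ on each $r_j$ and zero on the other spanning vectors. It is invariant under the $\tau_{ij}$ and vanishes on $X$.

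Let $Y$ have an orthonormal basis $y_1,y_2,\ldots$ of size $n-19$. Extend $T(x,y,z)=(xy,z)$ to a symmetric trilinear form on the orthogonal sum $A\oplus Y$ by $T(Y,Y,Y)=0$ and
$$T(x,z,y_i):=\dl_{i1}f(x,z),\qquad T(x,y_i,y_j):=\dl_{ij}\chi(x)+\dl_{|i-j|,1}\psi(x)\qquad(x,z\in A).$$
For any two basis vectors, only finitely many third basis vectors give a non-zero value. So $(x\circ y,z):=T(x,y,z)$ defines a commutative product, for which the form is a Frobenius form.

For $a\in X$, the adjoint map is unchanged on $A$ and is multiplication by $\bt$ on $Y$. The isometry $\tau_a\oplus(-1)$ preserves $T$. Its fixed subalgebra is $A^a_+$, with the original product. So $a$ is a primitive axis.

By S4, the subalgebra generated by $a_{00},a_{10},a_{01}$ contains $A$. If $Y\ne0$, it contains $y_1=r_0\circ q_1-r_0q_1$. It then contains every $y_i$, since $r_0\circ y_i\equiv y_{i-1}+y_{i+1}$ modulo $A$, where terms with an index out of range are omitted.

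Finally, let $I$ be a proper ideal. It contains no element of $X$, since these are conjugate and generate the algebra. So $(a,I)=\lm_a(I)=0$ for all $a\in X$. The ideal $I^\perp$ thus contains $X$, and $I=0$.\hfill$\square$

\medskip
\noindent{\em Proof of Theorem~\ref{nonprim}.}
We use the Norton--Sakuma algebras $4A$ and $4B$ (see~\cite[Table~3]{IPSS}). Each has a basis consisting of four axes $b_i$, $i\in\Z_4$, and a fifth vector. The fifth vector is fixed by the Miyamoto group and occurs in $b_0b_1$. The involution $\tau_{b_i}$ maps $b_j$ to $b_{2i-j}$. The pair $(\lm_{b_i}(b_{i\pm1}),\lm_{b_i}(b_{i+2}))$ is $(\frac1{32},0)$ in $4A$ and $(\frac1{64},\frac18)$ in $4B$.

In $A:=4A\oplus4B$, the elements $a_i:=(b_i,b_i)$ are non-primitive axes. The component of $a_{i+1}$ in $A^{a_i}_1$ is $(\frac1{32}b_i,\frac1{64}b_i)$. Hence a subspace containing $X:=\{a_i\}$ and invariant under all $\ad_{a_i}$ contains all $(b_i,0)$ and $(0,b_i)$, and so equals $A$. This proves S4 and that $a_0,a_1$ generate $A$.

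Let $\xi_i$ and $\eta_i$ be the coordinate functions of $(b_i,0)$ and $(0,b_i)$. For $i\in\{0,1\}$, put $\varphi_i:=\xi_i-\xi_{i+2}-\eta_i+\eta_{i+2}$. Then $\varphi_i$ vanishes on $X$, is fixed by $\tau_{a_i}$ and is negated by $\tau_{a_{1-i}}$. Set
$$\chi:=\bt\sum_i\xi_i,\qquad f(x,z):=\varphi_0(x)\varphi_1(z)+\varphi_1(x)\varphi_0(z),\qquad g:=0,\qquad t:=\sum_ia_i.$$
Then S1 and S2 hold. So does S3, because $t$ has non-zero projection onto each of the primitive axes $(b_i,0)$ and $(0,b_i)$. The result follows from Lemma~\ref{extaxes}.\hfill$\square$

\bigskip
\noindent{\bf Question 1.} {\it Does Theorem~\ref{main}(1) remain true for $\al=\frac12$, or in characteristic~$3$?}

\noindent{\bf Question 2.} {\it Is there a finitely generated infinite-dimensional algebra as in Theorem~\ref{definite} that satisfies Norton's inequality $(x^2,y^2)\geq(xy,xy)$?}

\end{document}
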